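\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sparse Additive Models with Arbitrary Smoothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when high-dimensional additive regression can be reduced to one-dimensional smoothing, with the smoothers used as black boxes. We give a polynomial-time backfitting algorithm whose risk, under restricted eigenvalue and moment conditions, is at most a constant times the sum of the univariate risks of the relevant components, plus the cost of selecting them. The algorithm accepts any smoother that obeys a nearly sharp oracle inequality, and we show that every linear smoother can be modified to obey one. In particular, it adapts to a different unknown smoothness in each coordinate with no logarithmic loss in the smoothing terms. The requirements on the smoothers are necessary up to constants: without them, every black-box procedure needs exponentially many calls. Finally, for fixed design and unlimited computation, we prove a reduction that places no condition on either the smoothers or the design.
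\end{abstract}

\noindent{\small\emph{Keywords:} additive model, backfitting, black-box reduction, oracle inequality, sparsity.}

\section{Introduction}

The appeal of the additive model
\[
Y=\mu+\sum_{j=1}^p f_j(X_j)+\epsilon
\]
is that a regression on many covariates can be assembled from regressions on one. Stone (1985) established this principle for splines and fixed $p$. Backfitting (Buja et al., 1989) is its algorithmic form: the analyst picks a smoother for each coordinate and applies it repeatedly to partial residuals.

Ravikumar et al.\ (2009) carried the idea to the case where $p$ exceeds the sample size $n$ and only $s$ components are nonzero. Their sparse backfitting algorithm, SpAM, runs with any smoother, but its analysis covers only truncated orthogonal series. They name a theory for general smoothers as an important open problem. They also ask for adaptation to a different smoothness in each dimension, and for a treatment of interactions.

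Later work has mostly fixed the function classes and designed an estimator for them. Meier et al.\ (2009), Koltchinskii and Yuan (2010), Raskutti et al.\ (2012) and Tan and Zhang (2019) analyze convex programs built from prescribed smoothness penalties. The minimax rate for smoothness $\alpha$ is $s\,n^{-2\alpha/(2\alpha+1)}+s\log(p/s)/n$. Ferrere et al.\ (2026) treat unknown dependent designs without sparsity. Adaptation is available on a regular lattice (Abramovich and Lahav, 2015), and through Gaussian process priors with logarithmic losses and no running time guarantee (Yang and Tokdar, 2015). Backfitting itself has been analyzed for particular kernel smoothers and fixed $p$ (Opsomer and Ruppert, 1997; Mammen et al., 1999).

The closest results to ours are the two-step methods of Horowitz et al.\ (2006) and Gregory et al.\ (2021). They apply a smoother to an undersmoothed pilot estimate of one component, and recover its oracle behavior to first order. The pilot requires smoothness of all the components and, in high dimensions, sparse projections between covariates and limits on the growth of $s$.

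In this paper we assume nothing about the smoothness of the components. We ask instead how well one can do with given smoothers, in terms of how those smoothers perform in one dimension. Let $r_j$ be the univariate risk bound of the $j$th smoother, $S$ the set of relevant covariates, $k$ an upper bound on $s=|S|$, and $\kappa$ the smallest restricted eigenvalue of the design. The \emph{oracle constant} of a smoother is the leading constant in its oracle inequality. With the other design constants held fixed, we prove the following.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
Polynomial time: & risk $\lesssim \sum_{j\in S} r_j+k\log(pn)/n$ & if the oracle constant is at most $1+c\kappa$\\
Necessity: & risk $\gtrsim\kappa$, or exponentially many calls & if it may be as large as $1+C\kappa$\\
Unlimited time: & risk $\lesssim \sum_{j\in S}\bar R_j+s\log(ep/s)/n$ & for every smoother and fixed design
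\end{tabular}
\end{center}

Here $\bar R_j$ is a weighted sum of the risks of the $j$th smoother at several noise levels. It has the order of the usual risk for rates $n^{-\beta}$ with $1/2<\beta<1$.

The first result covers all linear smoothers, after a modification that changes their risk by a constant factor. It also covers least squares over arbitrary finite classes and data-driven bandwidths. It thus gives a theory for general smoothers, and the adaptation that Ravikumar et al.\ asked for. The algorithm is not the original SpAM iteration. The second result shows that neither that iteration nor any other efficient black-box method can work with all good smoothers. The third shows that this obstacle is computational in nature, and it allows interactions of any order.

Section~\ref{sec:not} states the assumptions and Section~\ref{sec:alg} derives the algorithm. Section~\ref{sec:ex} gives examples of admissible smoothers. The three theorems are in Section~\ref{sec:theory}, limitations are discussed in Section~\ref{sec:disc}, and Section~\ref{sec:proofs} contains the proofs.

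\section{Notation and Assumptions}\label{sec:not}

Except in Section~\ref{sec:univ}, we observe $n\ge2$ independent copies of $(X,Y)$, where $X=(X_1,\dots,X_p)$ and
\[
Y=m(X)+\epsilon,\qquad \E\epsilon=0,\qquad \epsilon\ \text{independent of }X,\qquad \Var(Y)\le1 .
\]
Each $X_j$ may take values in any measurable space. The function $m$ need not be additive, and the noise needs only a variance. We write $\|h\|$ for the $L_2$ norm of $h(X)$, $\|h\|_c$ for its standard deviation, and $\ip{g}{h}_c$ for covariance. The Euclidean norm is $|\cdot|$, and $\psi_M$ denotes truncation to $[-M,M]$. Given two independent observations $(X,Y)$ and $(X',Y')$, put $\nabla h=h(X)-h(X')$ and $\nabla Y=Y-Y'$.

\medskip\noindent\emph{The smoothers.}
A smoother $\cS_j$ maps a sample $(U_i,Z_i)_{i\le N}$ to a function $\hat h$ with values in $[-1,1]$. It satisfies condition $\mathrm S(f;H,\eta,D)$ if
\begin{equation}\label{eq:S}
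\E\|\hat h-P\|^2\le(1+\eta)\|f-P\|^2+\frac DN,\qquad P=\E(Z\mid U),
\end{equation}
for all $N\le n$ and all i.i.d.\ samples in which $U$ is distributed as $X_j$ and $|Z|\le H$. The oracle constant is $1+\eta$. Taking $P=f$ shows that $D/n$ bounds the univariate risk, so $D$ is an effective dimension. For the rate $N^{-4/5}$, for instance, $D\asymp n^{1/5}$. Linearity, continuity and stability are not required.

\medskip\noindent\emph{The design.}
Let $\kappa\le1\le\Lambda$ and $L\ge1$. Condition $\mathrm D(K;\kappa,\Lambda,L)$ holds if, whenever $|A|\le K$, $|h_j|\le2$ and $h=\sum_{j\in A}\{h_j(X_j)-\E h_j(X_j)\}$,
\begin{equation}\label{eq:D}
\kappa\sum_{j\in A}\|h_j\|_c^2\le\|h\|^2\le\Lambda\sum_{j\in A}\|h_j\|_c^2,\qquad
\E h^4\le L\|h\|^2(1+\|h\|^2).
\end{equation}
By scaling, the first two inequalities extend to all bounded $h_j$. The condition involves only the population, and it does not restrict the marginal laws.

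Independent covariates satisfy it with $(\kappa,\Lambda,L)=(1,1,16)$. So does a Gaussian copula whose $K\times K$ correlation submatrices have eigenvalues in $[\kappa,\Lambda]$, with $L=768\Lambda^3/\kappa^2$. The eigenvalue inequalities for the copula are due to Guo and Zhang (2022). For the fourth moment, use the inequality $\E\prod_j g_j(X_j)\le\prod_j(\E g_j^\Lambda)^{1/\Lambda}$ for $g_j\ge0$ (Chen et al., 2015). With $v=\sum_j\|h_j\|_c^2$, it gives $\E\cosh(th)\le e^{\Lambda t^2v}$ for $|t|\le1/(4\Lambda)$. Taking $t^{-2}=\max(16\Lambda^2,\Lambda v)$ yields $\E h^4\le48\Lambda v/t^2$.

\section{Sparse Backfitting with Black Boxes}\label{sec:alg}

We motivate the algorithm in the population and then pass to data.

\medskip\noindent\emph{Population version.}
Suppose that $m=\sum_jf_j$ and that the current fit is $b=\sum_jb_j$. Let $g_j=\E(Y-b\mid X_j)$, and ignore constants. Ordinary backfitting smooths $b_j+g_j$. We smooth $b_j+g_j/\theta$ instead, for a small $\theta$.

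All that \eqref{eq:S} promises, ideally, is an output $h_j$ as close to this target as $f_j$ is. Expanding the squares and summing over $j$ turns that promise into
\[
\sum_j\bigl\{2\ip{g_j}{h_j-b_j}_c-\theta\|h_j-b_j\|_c^2\bigr\}
\ge2\|m-b\|_c^2-\theta\sum_j\|f_j-b_j\|_c^2
\ge\Bigl(2-\frac\theta\kappa\Bigr)\|m-b\|_c^2 .
\]
For $\theta=1$ this says nothing once $\kappa\le1/2$. For $\theta\le\kappa$ it shows that a short step toward $(h_j)$ removes a fixed fraction of the error. This holds although $h_j$ need not be close to $f_j$ or belong to any known class.

\medskip\noindent\emph{Data version.}
Three further devices are needed.
\begin{itemize}
\item Residuals are differenced in pairs and truncated. The responses given to the smoothers are then bounded and have mean exactly zero.
\item The outputs are scored on held-out data and only the best $k$ are kept. Nothing need then be assumed about the smoothers of irrelevant covariates.
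\item Each round uses a new batch of data, and the batches grow geometrically. Splitting the sample then costs only a constant factor.
\end{itemize}
Figure~\ref{fig:alg} gives the procedure. Its constants are
\begin{equation}\label{eq:const}
M=33\sqrt L,\qquad\theta=\frac\kappa{100},\qquad\gamma=\frac\theta{2\Lambda},\qquad
\delta=\frac\theta{1000\Lambda},\qquad H=2+\frac M\theta .
\end{equation}
Let $C_0=16(H+1)^2/\delta$. The number of rounds $T$ is the largest positive integer for which $(\gamma n/64)(1-\gamma/8)^{T-1}\ge C_0k\log(pn)$, or $T=0$ if there is none. The batch sizes are
\[
N_t=\bigl\lfloor(\gamma n/64)(1-\gamma/8)^{T-t}\bigr\rfloor,\qquad t=1,\dots,T .
\]
Thus each smoother is called $T=O(\gamma^{-1}\log n)$ times, on samples of total size at most $n/8$. The rounds use at most half of the data.

\begin{figure}[t]
\hrule\smallskip
{\sc Black-Box Sparse Backfitting}\smallskip\hrule\medskip
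\emph{Input}: data, smoothers $\cS_1,\dots,\cS_p$, sparsity bound $k\ge1$, constants $\kappa,\Lambda,L$.

\emph{Start} from $b_1=\dots=b_p=0$.

\emph{For} $t=1,\dots,T$, form two sets of $N_t$ pairs from unused observations, and then:
\begin{enumerate}
\item[(1)] For each pair, compute $e=\psi_M\bigl(\nabla Y-\sum_j\nabla b_j\bigr)$ and $Z_j=\nabla b_j+e/\theta$.
\item[(2)] Smooth: let $h_j$ be the output of $\cS_j$ on the points $(X_j,Z_j)$ of the first set.
\item[(3)] Score: let $\hat q_j$ be the average of $Z_j\nabla h_j-\frac12(\nabla h_j)^2$ over the second set.
\item[(4)] Select: let $\hat S$ maximize $\sum_{j\in A}\hat q_j$ over $|A|\le k$.
\item[(5)] Update: $b_j\leftarrow(1-\gamma)b_j+\gamma h_j1\{j\in\hat S\}$.
\end{enumerate}
\emph{Output}: $\hat m=\hat\mu+\sum_jb_j$, where $\hat\mu$ is the mean of $Y-\sum_jb_j(X_j)$ over the unused data.
\medskip\hrule
\caption{The algorithm. In step (2), $X_j$ is taken from the first member of each pair.}\label{fig:alg}
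\end{figure}

\medskip\noindent\emph{Connection with boosting.}
Step (5) is a conditional gradient step (Frank and Wolfe, 1956). The use of regression procedures to supply descent directions comes from gradient boosting (Friedman, 2001; Beygelzimer et al., 2015). Growing batches are standard in stochastic optimization (Hazan and Kale, 2014), as are pairwise differences in robust regression (Honor\'e and Powell, 1994). The point of the present combination is that the errors of the smoothers enter through their sum, at the fast rate.

\section{Examples}\label{sec:ex}

\noindent\emph{Linear smoothers.}
A linear smoother assigns to each design $(U_1,\dots,U_N)$ an $N\times N$ matrix $W$, equivariantly under permutations of the points. Kernel, local polynomial, spline and series smoothers are of this form. Identify $f$ with its vector of values, and let
\[
\rho(N)=\E\bigl\{|f-Wf|^2+\tr(W^TW)\bigr\}.
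\]
Then $\rho(N)/N$ is the in-sample risk at $f$ under noise of unit variance. The smoother need not satisfy \eqref{eq:S}, but it can always be repaired.

To predict at $x$, form $W$ on the $N+1$ points $(U_1,\dots,U_N,x)$. Let $V$ be the span of the eigenvectors of $(I-W)^T(I-W)$ with eigenvalue at most $1/4$, and define
\begin{equation}\label{eq:repair}
v(z)=\mathop{\mathrm{argmin}}_{v\in V}\Bigl\{|z-v|^2+2H\sum_i(|v_i|-1)_+\Bigr\},\qquad
\hat h(x)=\psi_1\bigl(v_{N+1}(Z_1,\dots,Z_N,0)\bigr).
\end{equation}
This takes one eigendecomposition and one convex quadratic program, which we count as polynomial-time operations. The passage to $(I-W)^T(I-W)$ goes back to Cohen (1966), and the treatment of the test point follows Forster and Warmuth (2002).

\begin{proposition}\label{prop:lin}
Let $|f|\le1/2$, $H\ge1$ and $0<\eta\le1$. For every linear smoother, the modification \eqref{eq:repair} satisfies
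\[
\E\|\hat h-P\|^2\le(1+\eta)\|f-P\|^2+\Bigl(16H^2+\frac8\eta\Bigr)\frac{\rho(N+1)}{N+1}
\]
whenever $|Z|\le H$. Hence \eqref{eq:S} holds with $D=(16H^2+8/\eta)\max_{N\le n+1}\rho(N)$.
\end{proposition}

\noindent\emph{Selection and least squares.}
Suppose that $Z$ and the candidates $g_1,\dots,g_q$ are bounded by $H$, and that the candidates are independent of a test sample of size $N$. By Theorem 7.1 of Gy\"orfi et al.\ (2002), the candidate $\hat g$ with the least test error satisfies, for $0<\eta\le1$,
\begin{equation}\label{eq:holdout}
\E\|\hat g-P\|^2\le(1+\eta)\min_i\E\|g_i-P\|^2+\frac{70H^2(1+\log q)}{\eta N}.
\end{equation}
Condition \eqref{eq:S} is therefore preserved, up to constants and a term $\log q$ in $D$, when a bandwidth or an entire method is chosen on held-out data.

The same inequality covers least squares over any finite class $\mathcal G$ of functions bounded by one, such as discretized trees, free-knot splines or neural networks. It gives \eqref{eq:S} with
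\[
D=C(H,\eta)\Bigl\{1+\log|\mathcal G|+n\min_{g\in\mathcal G}\|g-f\|^2\Bigr\}.
\]

\section{Theoretical Properties}\label{sec:theory}

\subsection{The risk of the algorithm}

\begin{theorem}\label{thm:alg}
Assume $\mathrm D(k(T+1);\kappa,\Lambda,L)$, and let $H$ and $\delta$ be as in \eqref{eq:const}. Let $S$ be any set with $|S|\le k$. For $j\in S$, let $f_j$ be any function with $\E f_j(X_j)=0$ and $|f_j|\le1$ such that $\cS_j$ satisfies $\mathrm S(f_j;H,\delta,D_j)$. Then
\begin{equation}\label{eq:main}
\E\|\hat m-m\|^2\le C\Bigl\{\Bigl\|m-\sum_{j\in S}f_j\Bigr\|_c^2+\sum_{j\in S}\frac{D_j}n+\frac{k\log(pn)}n\Bigr\},
\end{equation}
where $C$ depends only on $(\kappa,\Lambda,L)$.
\end{theorem}

No relation among $n$, $p$ and $k$ is required. By \eqref{eq:D}, a bound of the same form holds for the error in the components, $\sum_j\E\|b_j-f_j\|_c^2$, where $f_j=0$ off $S$. Proposition~\ref{prop:lin} makes the theorem applicable to every linear smoother. Together with \eqref{eq:holdout}, it also gives the following.

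\begin{corollary}\label{cor:adapt}
Fix an integer $r\ge0$. Let $X\in[0,1]^p$ satisfy the design condition of Theorem~\ref{thm:alg}, and let $m=\mu+\sum_{j\in S}f_j$ with $|S|\le k$. Suppose that $f_j$ is centered, $|f_j|\le1/2$, and $f_j$ is H\"older of order $\alpha_j\in(0,r+1]$ with constant $B$. There is a polynomial-time estimator, which does not use $S$, $B$ or the $\alpha_j$, such that
\[
\E\|\hat m-m\|^2\le C(\kappa,\Lambda,L,r,B)\Bigl\{\sum_{j\in S}n^{-2\alpha_j/(2\alpha_j+1)}+\frac{k\log(pn)}n\Bigr\}.
\]
\end{corollary}

For a common $\alpha$ and $k\asymp s$ this is the minimax rate of Raskutti et al.\ (2012), with $\log(pn)$ in place of $\log(p/s)$.

\subsection{Necessity of the conditions on the smoothers}

For fixed $\Lambda$ and $L$, Theorem~\ref{thm:alg} asks two things of a smoother. Its oracle constant must be $1+O(\kappa)$, and its guarantee must cover responses of size of order $1/\kappa$. Neither is an artifact of our algorithm.

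A \emph{black-box procedure} receives the sample and may be randomized. It may call the smoothers adaptively on any finite data sets that it constructs, and it sees each returned function in full. Its other computations are unrestricted. Backfitting, SpAM and componentwise boosting are all of this type.

\begin{theorem}\label{thm:lower}
Let $\kappa=1/(8q)$ for an integer $q\ge8$. Let $H\ge1$, $\eta\ge0$ and $D\ge257H^3$, and suppose that
\[
\eta\ge256\kappa\qquad\text{or}\qquad H\le\frac1{32\kappa}.
\]
Consider any black-box procedure that makes at most $(\kappa/2)\exp\{D/(256H^3)\}$ calls. There are a model $m=f_1+f_2$ with $p=2$, $\E f_j=0$ and $|f_j|\le1$, a design satisfying $\mathrm D(2;\kappa,2,64)$, and smoothers satisfying $\mathrm S(f_j;H,\eta,D)$, for which
\[
\E\|\hat m-m\|^2\ge4\kappa .
\]
\end{theorem}

For example, take $\eta=1$, $\kappa=1/256$, $D=n^{1/5}$ and $H$ fixed. Both smoothers then converge at rate $n^{-4/5}$ and obey an oracle inequality with constant two. Yet no procedure with fewer than $\exp(cn^{1/5})$ calls is even consistent uniformly over such problems. A related failure of approximate projections was observed in compressed sensing by Hegde et al.\ (2015).

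\subsection{Arbitrary smoothers and arbitrary designs}\label{sec:univ}

We now drop all conditions on the smoothers and the design, and allow unlimited computation. In this subsection the covariates are fixed, functions are identified with vectors in $\R^n$, and $\|v\|_n^2=|v|^2/n$. We observe $y\sim N(m,\sigma^2I)$ with $\sigma$ known. A smoother is any measurable map $\cS_j(\cdot,\tau):\R^n\to\R^n$, which may depend on the design and on a noise level $\tau$. Its risk at $f$ is
\[
R_j(f,\tau)=\E\|\cS_j(f+\tau\xi,\tau)-f\|_n^2,\qquad\xi\sim N(0,I).
\]
With $J=\lceil\log_4n\rceil$ and $l_s=\lceil\log_2s\rceil$, define
\begin{equation}\label{eq:Rbar}
\bar R_j(f;s)=\frac{\|f\|_n^2}n+\sum_{l=-J+1}^{l_s}\min(4^l,2^l)\,R_j(f,2^{-l}\sigma).
\end{equation}

\begin{theorem}\label{thm:univ}
For any smoothers $\cS_1,\dots,\cS_p$ there is an estimator $\hat m$, built only from their outputs, with the following property. For all $m\in\R^n$, all nonempty $S$ of size $s$, and all $f_j\in\R^n$,
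\[
\E\|\hat m-m\|_n^2\le2\Bigl\|m-\sum_{j\in S}f_j\Bigr\|_n^2+12\sum_{j\in S}\bar R_j(f_j;s)
+\frac{4\sigma^2}n\Bigl\{\log2+s\log\frac{2ep}s\Bigr\}.
\]
\end{theorem}

The bound uses the risk of each smoother only at the single function $f_j$. If $R_j(f_j,\tau)\le A_j(\tau^2/n)^{\beta_j}$ with $1/2<\beta_j<1$, both halves of the sum in \eqref{eq:Rbar} are geometric, and
\[
\bar R_j(f_j;s)\le\|f_j\|_n^2/n+C(\beta_j)A_j(\sigma^2/n)^{\beta_j}.
\]
The univariate rates then simply add, however strongly the covariates depend on one another. The $X_j$ may be overlapping groups of variables, so this includes interactions of any order.

The estimator uses exponential weights, as do Leung and Barron (2006), Dalalyan and Tsybakov (2008) and Rigollet and Tsybakov (2012). Suzuki (2012) used Gaussian process priors to avoid design conditions for kernel classes. Here the prior is manufactured from the smoothers, by feeding each one noisy copies of its own output. This is related to the link between prediction and coding (Yang and Barron, 1999), and to the use of learners to generate covers (Hopkins et al., 2022). To keep the biases of different components from accumulating, we use the randomized debiasing of McLeish (2011) and Rhee and Glynn (2015).

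Neither half of the sum in \eqref{eq:Rbar} can be dropped, as two examples show. In both, each covariate takes $n$ distinct values, so that any vector is a function of it. We use the standard fact that estimating a vector in $\{\pm\sigma\}^d$ costs at least $c\sigma^2d$ in squared Euclidean error.

\medskip\noindent\emph{Small noise levels.}
Take $q$ groups of $2^l$ covariates, and assign to each group its own block of $d\ge2^l$ observations. Each component equals $\pm2^{-l}\sigma$ on its block and zero elsewhere. Its smoother returns zero if $\tau\ge2^{-l}\sigma$, and the data on the block otherwise. Then $R_j=(d/n)\min(4^{-l}\sigma^2,\tau^2)$ and $\sum_j\bar R_j\lesssim\sigma^2qd/n$. The possible sums include $\{\pm\sigma\}^{qd}$, so this order is minimax. It exceeds $\sum_jR_j(f_j,\sigma)$ by a factor of order $2^l$.

\medskip\noindent\emph{Large noise levels.}
Let $a=2^l\sigma$ with $4\le4^l\le n$, and take $f_1\in\{\pm a\}^n$ and $f_2\in\{\pm(a-\sigma)\}^n$. Each smoother rounds to the nearest possible vector. Then $R_j\le2a^2e^{-a^2/(8\tau^2)}$ and $\bar R_j\lesssim\sigma^2$. The possible sums include $\{\pm\sigma\}^n$, so the order $\sigma^2$ is again minimax, although $R_j(f_j,\sigma)/\sigma^2$ is exponentially small in $4^l$.

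\section{Discussion}\label{sec:disc}

Sparse additive regression is statistically no harder than its univariate parts, for any smoothers, provided their risks are measured by \eqref{eq:Rbar}. Whether the reduction can be carried out efficiently depends on how the smoothers behave when the regression function is not the one they were designed for. Theorems~\ref{thm:alg} and~\ref{thm:lower} locate this boundary up to constants when $\Lambda$ and $L$ are bounded. Linear smoothers can always be moved to the favorable side of it.

The results have limits. Condition \eqref{eq:D} is stronger than the compatibility conditions that suffice for particular convex penalties (Tan and Zhang, 2019). It also excludes overlapping groups, so our treatment of interactions is not computationally efficient. The algorithm takes $k$ and bounds on the design constants as inputs, and the constant in \eqref{eq:main} is large. We have not tried to optimize it, and we make no claim about performance at practical sample sizes.

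Two questions seem natural. One is whether the upper eigenvalue $\Lambda$ can be removed from Theorem~\ref{thm:alg}. The other is whether the unmodified SpAM iteration attains \eqref{eq:main} with local linear smoothers.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Take $N+1$ independent observations, and regard $f$, $P$ and $Z$ as vectors. Let $\Pi$ be the orthogonal projection onto $V$. Every unit vector $v\in V$ has $|Wv|\ge1/2$, and $(I-W)^T(I-W)\succeq\frac14(I-\Pi)$. Hence
\begin{equation}\label{eq:cohen}
\dim V\le4\,\tr(W^TW),\qquad|f-\Pi f|^2\le4|f-Wf|^2 .
\end{equation}

Let $Z^{(i)}$ be $Z$ with its $i$th entry set to zero, and put $d=v(Z)-v(Z^{(i)})\in V$. The optimality conditions for \eqref{eq:repair} give $|d|^2\le Z_id_i$. Also $d_i^2\le\Pi_{ii}|d|^2$, so $|d_i|\le H\Pi_{ii}$. By exchangeability, for a new pair $(U_0,Z_0)$,
\begin{align*}
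(N+1)\,\E\{Z_0-\hat h(U_0)\}^2&=\E\sum_i\{Z_i-\psi_1(v_i(Z^{(i)}))\}^2\\
&\le\E\sum_i\{Z_i-\psi_1(v_i(Z))\}^2+2H(H+1)\,\E\dim V .
\end{align*}
For $|z|\le H$ we have $\{z-\psi_1(v)\}^2\le(z-v)^2+2H(|v|-1)_+$. The last sum is therefore at most the objective in \eqref{eq:repair} evaluated at $\Pi f$. Since $|f_i|\le1/2$,
\[
(|(\Pi f)_i|-1)_+\le\tfrac12\{(\Pi f)_i-f_i\}^2 ,
\]
so that objective is at most $|Z-\Pi f|^2+H|f-\Pi f|^2$.

Now subtract $(N+1)\,\E\Var(Z_0\mid U_0)$ from both sides, noting that $\Pi$ depends only on the design. This gives
\[
(N+1)\,\E\|\hat h-P\|^2\le\E\bigl\{|P-\Pi f|^2+H|f-\Pi f|^2+2H(H+1)\dim V\bigr\}.
\]
Finish with $|P-\Pi f|^2\le(1+\eta)|P-f|^2+(1+1/\eta)|f-\Pi f|^2$ and \eqref{eq:cohen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Until Step 5, all norms and inner products are the centered ones, and we omit the subscript $c$. Put $f_j=0$ for $j\notin S$, and write
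\[
f=\sum_jf_j,\quad b=\sum_jb_j,\quad\Delta_j=f_j-b_j,\quad\Delta=f-b,\quad a=\|m-f\| .
\]
We may assume $a\le1$, since otherwise the choice $S=\emptyset$ gives a smaller bound. Throughout the algorithm $|b_j|\le1$ and $\sum_j\sup|b_j|\le k$, and at most $kT$ of the $b_j$ are nonzero. Thus \eqref{eq:D} applies to every sum to which we apply it below.

\medskip\noindent\emph{Step 1: the loss.}
Let $\xi=\epsilon-\epsilon'$, $\phi(x)=\E\psi_M(\xi+x)$ and $\Phi(x)=\int_0^x\phi$. The variable $\xi$ is symmetric with $\E\xi^2\le2$. So $\phi$ is odd, nondecreasing and 1-Lipschitz, and $\phi'\ge1-8/M^2\ge7/8$ almost everywhere on $[-M/2,M/2]$. Define
\[
\ell(w)=\E\Phi(\nabla w),\qquad\cL(b)=\ell(m-b).
\]
The functional $\ell$ is even and convex, and $0\le\ell(w)\le\|w\|^2$.

Let $w$ be a sum as in \eqref{eq:D}, with $\|w\|^2\le16$. Then $\E(\nabla w)^2=2\|w\|^2$ and
\[
\E(\nabla w)^4=2\E(w-\E w)^4+6\|w\|^4\le130L\|w\|^2 .
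\]
Since $M^2=1089L$, it follows that $\E(\nabla w)^21\{|\nabla w|>M/2\}\le\|w\|^2/2$. Consequently
\begin{equation}\label{eq:curv}
\E\{\phi(\nabla w)\nabla w\}\ge\|w\|^2,\qquad\ell(w)\ge\tfrac12\|w\|^2 .
\end{equation}

We claim that
\begin{equation}\label{eq:level}
\cL(b)\le2\quad\Longrightarrow\quad\|\Delta\|^2\le16\ \text{ and }\ \|\Delta\|^2\le4\{\cL(b)+a^2\}.
\end{equation}
By convexity, $\ell(\Delta/2)\le\{\cL(b)+a^2\}/2\le3/2$. If $\|\Delta\|>4$, then $w=2\Delta/\|\Delta\|$ satisfies $\ell(w)\le\ell(\Delta/2)\le3/2$, whereas \eqref{eq:curv} gives $\ell(w)\ge2$. So $\|\Delta\|\le4$. The second assertion is \eqref{eq:curv} applied to $\Delta/2$.

\medskip\noindent\emph{Step 2: one round.}
Condition on the first $t-1$ rounds. Let $b$ be the current fit, $u_j=h_j1\{j\in\hat S\}$, and $b^+=b+\gamma\sum_j(u_j-b_j)$ the next fit. The variables $e$ and $Z_j$ change sign when the members of a pair are exchanged, so they have mean zero. Also $|Z_j|\le H$. With $g_j=\E(e\mid X_j)$,
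\[
P_j:=\E(Z_j\mid X_j)=b_j-\E b_j+g_j/\theta .
\]
We have $\E(e\mid X,X')=\phi(\nabla(m-b))$. Hence, for bounded $v=\sum_jv_j$,
\[
\E\{\phi(\nabla(m-b))\nabla v\}=2\sum_j\ip{g_j}{v_j},
\]
and the convexity and smoothness of $\Phi$ give
\begin{equation}\label{eq:smooth}
0\le\cL(b+v)-\cL(b)+2\sum_j\ip{g_j}{v_j}\le\|v\|^2 .
\end{equation}

For a family $w=(w_j)$ define
\[
Q(w)=\sum_j\bigl\{2\ip{g_j}{w_j-b_j}-\theta\|w_j-b_j\|^2\bigr\}
=\theta\sum_j\bigl\{\|g_j/\theta\|^2-\|w_j-P_j\|^2\bigr\},
\]
and let $\Gamma=\sum_j\|u_j-b_j\|^2$. From \eqref{eq:smooth}, \eqref{eq:D} and $\gamma\Lambda=\theta/2$,
\begin{equation}\label{eq:step}
\cL(b^+)\le\cL(b)-\gamma\bigl\{Q(u)+\tfrac12\theta\Gamma\bigr\}.
\end{equation}

Given the $h_j$, the score $\hat q_j$ has mean $q_j=\|P_j\|^2-\|h_j-P_j\|^2$. For any set $A$, the family $h^A=(h_j1\{j\in A\})$ therefore satisfies
\begin{equation}\label{eq:Qq}
Q(h^A)=Q(0)+\theta\sum_{j\in A}q_j .
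\end{equation}
Each summand of $\hat q_j$ is at most $(H+1)|\nabla h_j|\le2(H+1)$ in absolute value, so its second moment is at most $2(H+1)^2\|h_j\|^2$. By Bernstein's inequality and a union bound, with conditional probability at least $1-2p(pn)^{-4}$,
\begin{equation}\label{eq:valid}
|\hat q_j-q_j|\le\delta\|h_j\|^2+\lambda_t\quad\text{for all }j,\qquad
\lambda_t=\frac{8(H+1)^2\log(pn)}{\delta N_t}.
\end{equation}
The choice of $C_0$ ensures that $k\lambda_t\le1$. Let $E_t$ be the event that \eqref{eq:valid} holds in rounds $1,\dots,t$.

\medskip\noindent\emph{Step 3: on $E_t$, the first $t$ iterates satisfy $\cL\le2$.}
Initially $\cL(0)\le\|m\|^2\le1$. Suppose that $\cL(b)\le2$ and that \eqref{eq:valid} holds. By \eqref{eq:level}, $\|b\|\le\|m\|+a+\|\Delta\|\le6$, so $\theta\sum_j\|b_j\|^2\le0.36$. The lower bound in \eqref{eq:smooth}, with $v=-b$, gives $Q(0)\ge\cL(b)-1-0.36$.

Since $\sum_{\hat S}\hat q_j\ge0$, \eqref{eq:Qq} and \eqref{eq:valid} give
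\[
Q(u)\ge Q(0)-2\delta\theta\Gamma-2\delta\theta\sum_j\|b_j\|^2-\theta\ge\cL(b)-2-\tfrac12\theta\Gamma .
\]
By \eqref{eq:step}, $\cL(b^+)\le(1-\gamma)\cL(b)+2\gamma\le2$. This step uses no assumption on the smoothers.

\medskip\noindent\emph{Step 4: contraction.}
Work on $E_{t-1}$. For $j\in S$ let $c_j=\|h_j-P_j\|$ and $d_j=\|f_j-P_j\|$. The second expression for $Q$ shows that
\[
Q(h^S)=Q(f)-\theta\sum_S(c_j^2-d_j^2).
\]
Since $\sum_{\hat S}\hat q_j\ge\sum_S\hat q_j$, when \eqref{eq:valid} holds we have
\[
Q(u)\ge Q(h^S)-\delta\theta\sum_{j\in S\triangle\hat S}\|h_j\|^2-2\theta k\lambda_t .
\]
If $j\in\hat S\setminus S$, then $f_j=0$ and $\|h_j\|\le\|u_j-b_j\|+\|\Delta_j\|$. If $j\in S\setminus\hat S$, then $u_j=0$ and $\|h_j\|\le c_j+d_j+\|\Delta_j\|+\|u_j-b_j\|$. Hence
\[
\sum_{S\triangle\hat S}\|h_j\|^2\le4\Bigl\{\sum_S(c_j^2+d_j^2)+\sum_j\|\Delta_j\|^2+\Gamma\Bigr\}.
\]
As $4\delta\le1/2$, the term in $\Gamma$ is absorbed in \eqref{eq:step}. So \eqref{eq:valid} implies $\cL(b^+)\le\Psi$, where
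\[
\Psi=\cL(b)-\gamma\Bigl[Q(f)-\theta\sum_S\bigl\{(1+4\delta)c_j^2-(1-4\delta)d_j^2\bigr\}-4\delta\theta\sum_j\|\Delta_j\|^2-2\theta k\lambda_t\Bigr].
\]
The variable $\Psi$ does not depend on the second set of pairs, and \eqref{eq:valid} has positive conditional probability. Thus $\Psi\ge0$, and
\[
\cL(b^+)1_{E_t}\le\Psi1_{E_{t-1}} .
\]

We now average $\Psi$ over the first set of pairs. Both $f_j$ and $P_j$ have mean zero, so \eqref{eq:S} gives $\E c_j^2\le(1+\delta)d_j^2+D_j/N_t$. The braces in $\Psi$ therefore have mean at most $10\delta d_j^2+2D_j/N_t$.

To bound the $d_j$, let $G=\E(e\mid X)$. Then $\|G\|^2\le2\|m-b\|^2\le4(\|\Delta\|^2+a^2)$, and
\[
\sum_S\|g_j\|^2=\Bigl\langle G,\sum_Sg_j\Bigr\rangle\le\|G\|\Bigl(\Lambda\sum_S\|g_j\|^2\Bigr)^{1/2}.
\]
So $\sum_S\|g_j\|^2\le4\Lambda(\|\Delta\|^2+a^2)$. Since $d_j\le\|\Delta_j\|+\|g_j\|/\theta$ and $\sum_j\|\Delta_j\|^2\le\|\Delta\|^2/\kappa$,
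\[
10\delta\theta\sum_Sd_j^2\le10\delta\theta\cdot\frac{10\Lambda}{\theta^2}(\|\Delta\|^2+a^2)=\tfrac1{10}(\|\Delta\|^2+a^2).
\]

Next, Step 3 and \eqref{eq:level} allow us to apply \eqref{eq:curv} to $\Delta$. Because $\phi$ is 1-Lipschitz,
\[
2\sum_j\ip{g_j}{\Delta_j}=\E\{\phi(\nabla(m-b))\nabla\Delta\}\ge\|\Delta\|^2-2a\|\Delta\|\ge\tfrac78\|\Delta\|^2-8a^2 .
\]
Also $\theta(1+4\delta)\sum_j\|\Delta_j\|^2\le\|\Delta\|^2/50$. Combining these bounds, the mean of the square bracket in $\Psi$ is at least
\[
\tfrac12\|\Delta\|^2-9a^2-\sum_S\frac{D_j}{N_t}-k\lambda_t
\ \ge\ \tfrac14\cL(b)-10a^2-\sum_S\frac{D_j}{N_t}-k\lambda_t ,
\]
where we used $\cL(b)\le2\|\Delta\|^2+2a^2$.

Let $b^{(t)}$ be the fit after round $t$, let $x_t=\E\{\cL(b^{(t)})1_{E_t}\}$, and let $\mathcal D=\sum_SD_j+k\log(pn)$. We have shown that
\[
x_t\le(1-\gamma/4)x_{t-1}+\gamma(10a^2+C\mathcal D/N_t),\qquad x_0\le1 .
\]

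\medskip\noindent\emph{Step 5: conclusion.}
We have $1/N_t\le128(\gamma n)^{-1}(1-\gamma/8)^{-(T-t)}$ and $1-\gamma/4\le(1-\gamma/8)^2$. Unrolling the recursion gives
\[
x_T\le(1-\gamma/8)^T+40a^2+C\mathcal D/n .
\]
By the definition of $T$, the first term is at most $Ck\log(pn)/n$. This includes the case $T=0$.

On $E_T$, \eqref{eq:level} gives $\|m-b\|_c^2\le8\cL(b)+10a^2$. Off $E_T$ we use $\|m-b\|_c^2\le(1+k)^2$. If $T\ge1$ then $k,T\le n$, so this event contributes at most $2pT(pn)^{-4}(1+k)^2\le8/n$. Therefore $\E\|m-b\|_c^2\le C(a^2+\mathcal D/n)$.

Finally, $\hat\mu$ is computed from at least $n/2$ unused observations. Hence $\E\|\hat m-m\|^2\le(1+2/n)\E\|m-b\|_c^2+2/n$, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
Least squares on piecewise polynomials of degree $r$, over $d$ equal intervals, is a linear smoother. By Taylor's theorem it has $\rho(N)\le CNd^{-2\alpha_j}+(r+1)d$, whatever the design.

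Given $N\ge2$ points, apply the modification \eqref{eq:repair} to half of them for each $d=1,2,4,\dots$ up to $N$, and select $d$ on the other half. For $N=1$ return zero. Use Proposition~\ref{prop:lin} and \eqref{eq:holdout}, each with $\eta=\delta/3$. They give \eqref{eq:S} with oracle constant $1+\delta$ and remainder
\[
CN^{-2\alpha_j/(2\alpha_j+1)}+\frac{C\log(2+\log N)}N .
\]
Thus we may take $D_j=Cn^{1/(2\alpha_j+1)}$ in Theorem~\ref{thm:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct a random instance in which $f_1$ and $f_2$ cancel except on a small hidden set. The smoothers respond only to evidence from outside that set.

\medskip\noindent\emph{The instance.}
Let $\omega=1/(2q)=4\kappa$ and $\omega'=\omega/(1-\omega)$. Draw states $(F_j,B_j)\in\{\pm1\}\times\{0,1\}$, $j=1,2$, as follows.
\begin{itemize}
\item With probability $\omega$, let $B_1=B_2=1$ and let $F_1=F_2$ be a uniform sign.
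\item Otherwise, let $F_1=-F_2$ be a uniform sign and, independently, let $B_1,B_2$ be independent Bernoulli$(\omega')$.
\end{itemize}
Then $F_j$ is uniform and independent of $B_j$, and $\PP(B_j=1)=1/q$.

Fix an integer $I\ge\max\{Hn^3,16qn(n+1)\}$, and call a pair $(u,w)\in[I]\times[q]$ a \emph{cell}. The instance is indexed by signs $\zeta_j(u,w)$ and marked positions $w_j(u)\in[q]$, all independent and uniform. Given the states, generate $X_j=(U_j,W_j,V_j)$ independently for $j=1,2$. Take $U_j$ uniform on $[I]$. Take $W_j=w_j(U_j)$ if $B_j=1$, and $W_j$ uniform on the other positions if $B_j=0$. Set $V_j=F_j\zeta_j(U_j,W_j)$.

Define $f_j(u,w,v)=v\zeta_j(u,w)$, so that $f_j(X_j)=F_j$. Let $Y=F_1+F_2+\epsilon$ with $\epsilon\sim N(0,1/2)$. In every instance $X_j$ is uniform on its range and $\Var(Y)=4\omega+1/2\le1$.

\medskip\noindent\emph{The design condition.}
For two components, $\Lambda=2$ and $L=64$ are automatic. For the lower eigenvalue it suffices to bound the maximal correlation of the two states by $1-\kappa$. Their covariance form is symmetric, and it splits into functions that are even and odd in $F$.

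The centered even functions are the multiples of $B-1/q$. Their correlation is $\{(1+\omega')/2-1/q\}/(1-1/q)\in[0,1/2]$.

An odd function is $Fv(B)$. Write $\E'$ for expectation under Bernoulli$(\omega')$. The variance of this function, and its covariance across the two coordinates, are
\[
\mathsf v=\omega v(1)^2+(1-\omega)\E'v^2,\qquad\mathsf c=\omega v(1)^2-(1-\omega)(\E'v)^2 .
\]
Since $\mathsf v\ge2\omega v(1)^2$, we have $\mathsf c\le\mathsf v/2$. Also
\[
\mathsf v+\mathsf c=2\omega v(1)^2+\omega(1-\omega')\{v(1)-v(0)\}^2\ge\frac\omega4\max\{v(0)^2,v(1)^2\}\ge\kappa\mathsf v .
\]
Hence $|\mathsf c|\le(1-\kappa)\mathsf v$, as required.

\medskip\noindent\emph{The smoothers.}
Let $A_j=\{w=w_j(u)\}$ be the marked set. On input $(x_i,Z_i)_{i\le N}$, the smoother $\cS_j$ returns $f_j$ if $N\ge D/(2H)$, all $|Z_i|\le H$, the $x_i$ lie in distinct cells, and
\begin{equation}\label{eq:trigger}
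\frac1N\sum_iZ_if_j(x_i)1\{x_i\notin A_j\}>\frac18 .
\end{equation}
Otherwise it returns zero.

We verify \eqref{eq:S}. Returning $f_j$ always meets the bound. Returning zero has excess
\[
\|P\|^2-\|f_j-P\|^2=2x+2y-1\le2H,\qquad x=\E(Pf_j1_{A_j^c}),\quad y=\E(Pf_j1_{A_j}).
\]
This is at most $D/N$ if $N<D/(2H)$. For larger $N$ there are three cases.
\begin{itemize}
\item If $x\le1/4$ and $y\le1/4$, the excess is not positive.
\item Suppose $x\le1/4<y$. Since $y\le H/q$, we have $H>q/4=1/(32\kappa)$, and so $\eta\ge256\kappa=32/q$. By Cauchy--Schwarz on $A_j$, $\|f_j-P\|^2\ge q(y-1/q)^2\ge qy/16$. The excess is at most $2y\le\eta\|f_j-P\|^2$.
\item If $x>1/4$, Hoeffding's inequality shows that zero is returned with probability at most $e^{-N/(128H^2)}+N^2/(2I)$. The expected excess is at most $256H^3/N+Hn^2/I\le D/N$.
\end{itemize}

\medskip\noindent\emph{The procedure learns nothing.}
Add a test observation, numbered $n+1$. Let $\mathcal A$ be the event that, for each $j$, the $n+1$ values of $U_j$ are distinct. Then $\PP(\mathcal A^c)\le n(n+1)/I\le\omega/8$. Consider the \emph{null run} of the procedure, in which every call is answered by zero, and let $\hat m_0$ be its output. Its queries depend only on the sample and on its internal randomness.

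Condition on $\mathcal A$, the marked positions, the $B$'s, the sample and the internal randomness. We claim that the signs $\zeta_1$ of the unmarked cells remain independent and uniform. This is clear for cells that do not occur in the sample. For an observation in an unmarked cell we have $F_2=-F_1$, so its response is pure noise. It reveals $V_1=F_1\zeta_1$ and $V_2=-F_1\zeta_2$, where the three signs are independent and enter no other observation. These are independent of $\zeta_1$, which proves the claim. The same holds for $\zeta_2$.

By Hoeffding's inequality, a query in the null run that meets the other requirements satisfies \eqref{eq:trigger} with probability at most $\exp\{-D/(256H^3)\}$. The actual run agrees with the null run until such a query occurs. By the bound on the number of calls,
\[
\PP(\mathcal A,\ \hat m\ne\hat m_0)\le\kappa/2=\omega/8 .
\]

Given $\mathcal A$, and averaged over instances, the covariates are independent of the states. So $m(X_{n+1})$ is independent of $\hat m_0(X_{n+1})$, and it equals each of $\pm2$ with probability $\omega/2$. Therefore
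\[
\PP\bigl(|\hat m(X_{n+1})-m(X_{n+1})|\ge2\bigr)\ge\Bigl(1-\frac\omega8\Bigr)\frac\omega2-\frac\omega8\ge\frac\omega4 .
\]
The risk averaged over instances is at least $\omega=4\kappa$, so some instance has at least this risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
\emph{Exponential weights.}
For a probability $\pi$ on $\R^n$, let $\pi_y(dv)\propto\exp\{-|y-v|^2/(4\sigma^2)\}\pi(dv)$, and let $\hat m(y)$ be the mean of $\pi_y$. We use the bound of Leung and Barron (2006) and Dalalyan and Tsybakov (2008): for every probability $\nu$,
\begin{equation}\label{eq:pac}
\E\|\hat m-m\|_n^2\le\int\|v-m\|_n^2\,\nu(dv)+\frac{4\sigma^2}n\KL(\nu,\pi).
\end{equation}
For completeness, suppose that the right side is finite. The measure $\pi_y$ minimizes $\int|y-v|^2d\nu+4\sigma^2\KL(\nu,\pi)$ over $\nu$, so $\int|y-v|^2d\pi_y$ grows at most quadratically in $y$. Also $2\sigma^2\,\mathrm{div}\,\hat m=\tr\,\mathrm{Cov}(\pi_y)$. Stein's formula therefore applies, and gives $\E|\hat m-m|^2=\E\int|y-v|^2d\pi_y-n\sigma^2$. The minimizing property now yields \eqref{eq:pac}.

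\medskip\noindent\emph{A prior from a smoother.}
Fix $j$ and $s$, and let $\tau_l=2^{-l}\sigma$. Draw $G\in\{0,\dots,l_s\}$ with $\PP(G\ge l)=2^{-l}$. Starting from $h_{-J}=0$, generate
\[
y_l\sim N(h_{l-1},\tau_l^2I),\qquad h_l=\cS_j(y_l,\tau_l),\qquad-J<l\le G .
\]
Let $\pi_{j,s}$ be the law of
\[
F=2^Gh_G-\sum_{l=0}^{G-1}2^lh_l .
\]
For a nonempty set $A$, let $\pi_A$ be the convolution of the $\pi_{j,|A|}$ over $j\in A$, and let $\pi_\emptyset$ be the point mass at zero. The prior $\pi$ is the mixture of the $\pi_A$ with weights proportional to $2^{-|A|-1}\binom p{|A|}^{-1}$. These numbers sum to at most one.

\medskip\noindent\emph{The comparison measure.}
Fix $S$ and the $f_j$, with all $\bar R_j=\bar R_j(f_j;s)$ finite. Let $\nu_j$ be the law of $F$ when the $y_l$ are instead drawn independently from $N(f_j,\tau_l^2I)$. Write $R_l=R_j(f_j,\tau_l)$ for $l>-J$, $R_{-J}=\|f_j\|_n^2$, and $w_l=\min(4^l,2^l)$. By data processing and the chain rule,
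\begin{equation}\label{eq:kl}
\frac{4\sigma^2}n\KL(\nu_j,\pi_{j,s})\le4\sigma^2\sum_{l=-J+1}^{l_s}\PP(G\ge l)\frac{R_{l-1}}{2\tau_l^2}
=2\sum_{l=-J+1}^{l_s}w_lR_{l-1}\le8\bar R_j ,
\end{equation}
because $w_l\le4w_{l-1}$ and $w_{-J}\le1/n$.

Under $\nu_j$ we may generate all the $h_l$, $l\le l_s$, independently of $G$. The sequence $M_l=2^l1\{G\ge l\}$, $0\le l\le l_s$, is a martingale with $M_0=1$ and $\E M_l^2=2^l$. Moreover
\[
F-f_j=\sum_{l=0}^{l_s-1}(M_l-M_{l+1})(h_l-f_j)+M_{l_s}(h_{l_s}-f_j).
\]
The increments are orthogonal, with mean zero and second moments $2^l$. Hence
\begin{equation}\label{eq:bv}
\E\|F-f_j\|_n^2\le2\sum_{l=0}^{l_s}2^lR_l\le2\bar R_j,\qquad
\|\E F-f_j\|_n^2\le R_{l_s}\le\frac{\bar R_j}s .
\end{equation}

Let $\nu$ be the law of $\sum_{j\in S}F_j$, with independent $F_j\sim\nu_j$. By independence, Cauchy--Schwarz and \eqref{eq:bv},
\begin{align*}
\int\|v-m\|_n^2\,d\nu
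&\le2\Bigl\|m-\sum_Sf_j\Bigr\|_n^2+2s\sum_S\|\E F_j-f_j\|_n^2+\sum_S\E\|F_j-f_j\|_n^2\\
&\le2\Bigl\|m-\sum_Sf_j\Bigr\|_n^2+4\sum_S\bar R_j .
\end{align*}
Finally, $\KL(\nu,\pi)\le\log2+s\log(2ep/s)+\sum_S\KL(\nu_j,\pi_{j,s})$. Substituting this bound and \eqref{eq:kl} into \eqref{eq:pac} completes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abramovich, F. and Lahav, T. (2015). Sparse additive regression on a regular lattice. \emph{J. R. Stat. Soc. B} 77.

Beygelzimer, A., Hazan, E., Kale, S. and Luo, H. (2015). Online gradient boosting. \emph{NeurIPS} 28.

Buja, A., Hastie, T. and Tibshirani, R. (1989). Linear smoothers and additive models. \emph{Ann. Statist.} 17.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280.

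Cohen, A. (1966). All admissible linear estimates of the mean vector. \emph{Ann. Math. Statist.} 37.

Dalalyan, A. and Tsybakov, A. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} 72.

Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.

Forster, J. and Warmuth, M. (2002). Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.} 64.

Frank, M. and Wolfe, P. (1956). An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3.

Friedman, J. (2001). Greedy function approximation: a gradient boosting machine. \emph{Ann. Statist.} 29.

Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. \emph{Ann. Statist.} 49.

Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. \emph{Stochastic Process. Appl.} 150.

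Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

Hazan, E. and Kale, S. (2014). Beyond the regret minimization barrier. \emph{J. Mach. Learn. Res.} 15.

Hegde, C., Indyk, P. and Schmidt, L. (2015). Approximation algorithms for model-based compressive sensing. \emph{IEEE Trans. Inform. Theory} 61.

Honor\'e, B. and Powell, J. (1994). Pairwise difference estimators of censored and truncated regression models. \emph{J. Econometrics} 64.

Hopkins, M., Kane, D., Lovett, S. and Mahajan, G. (2022). Realizable learning is all you need. \emph{COLT}.

Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive regression models. \emph{Bernoulli} 12.

Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38.

Leung, G. and Barron, A. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52.

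Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. \emph{Ann. Statist.} 27.

McLeish, D. (2011). A general method for debiasing a Monte Carlo estimator. \emph{Monte Carlo Methods Appl.} 17.

Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. \emph{Ann. Statist.} 37.

Opsomer, J. and Ruppert, D. (1997). Fitting a bivariate additive model by local polynomial regression. \emph{Ann. Statist.} 25.

Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13.

Ravikumar, P., Lafferty, J., Liu, H. and Wasserman, L. (2009). Sparse additive models. \emph{J. R. Stat. Soc. B} 71; arXiv:0711.4555.

Rhee, C.-H. and Glynn, P. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63.

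Rigollet, P. and Tsybakov, A. (2012). Sparse estimation by exponential weighting. \emph{Statist. Sci.} 27.

Stone, C. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} 13.

Suzuki, T. (2012). PAC-Bayesian bound for Gaussian process regression and multiple kernel additive model. \emph{COLT}.

Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.

Yang, Y. and Tokdar, S. (2015). Minimax-optimal nonparametric regression in high dimensions. \emph{Ann. Statist.} 43.

\endgroup
\end{document}
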